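\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ul}{u_{(\lambda)}}
\newcommand{\tu}{\tilde u}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\Rem}[1]{\medskip\noindent\textbf{#1}\ }

\title{A short proof of the direct construction method for\\
conservation laws of partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anco and Bluman showed that the local conservation laws of a Cauchy--Kovalevskaya system correspond one-to-one to the adjoint symmetries satisfying the Helmholtz conditions, and they gave an integral formula for the conserved densities. We derive these results from one commutation rule for spatial Euler operators and one integration along a segment. The proof is self-contained and needs neither the Helmholtz theorem nor higher Euler operators. It applies to any number of unknowns and space variables, and directly to scalar equations of any order in time.
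\end{abstract}

\section{Introduction}

Our aim is a short and complete proof of the theorems underlying the direct conservation law method of Anco and Bluman \cite{AB1,AB2}. Section~\ref{sec:first} states and proves them for systems of first order in $t$. Section~\ref{sec:scalar} runs the same proof for scalar PDEs of order $N$. Section~\ref{sec:end} summarizes the argument and compares it with earlier ones. The proofs use only calculus.

A Cauchy--Kovalevskaya system is solved for one pure $t$ derivative of each unknown, and otherwise contains only derivatives of lower order in $t$. Taking the lower $t$ derivatives as new unknowns makes it first order in $t$. For instance, $u_{tt}=u_{xx}$ becomes $u_t=w$, $w_t=u_{xx}$. We therefore study
\begin{equation}\label{pde}
G=u_t+g(t,x,u,\partial_xu,\dots,\partial_x^mu)=0,
\end{equation}
where $u=(u^1,\dots,u^M)$, $x=(x^1,\dots,x^n)$ and $n\ge1$.

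Write $u_{k,\alpha}=\partial_t^k\partial_x^\alpha u$, with $\alpha$ a multi-index. The total derivatives are $D_t$ and $D_i$, and $D^\alpha=D_1^{\alpha_1}\cdots D_n^{\alpha_n}$. Repeated indices $i,j,\rho$ are summed, and a dot denotes a sum over components. An \emph{expression} $F=F[u]$ is a smooth function of $t$, $x$ and finitely many $u^\rho_{k,\alpha}$. Equations between expressions are identities in these variables. An expression is in \emph{normal form} if only $k=0$ occurs in it.

For a scalar or vector expression $F$, define
\begin{equation}
\cL_{k,F}V=\sum_\alpha\pd{F}{u^\rho_{k,\alpha}}D^\alpha V^\rho,
\qquad
(\cL^*_{k,F}W)_\rho=\sum_\alpha(-D)^\alpha\Big(W\cdot\pd{F}{u^\rho_{k,\alpha}}\Big),
\end{equation}
and abbreviate $\cL_{0,F}$ to $\cL_F$. For scalar $F$, the \emph{spatial Euler operator} with respect to $\partial_t^ku$ is
\[
E_kF=\cL^*_{k,F}1=\sum_\alpha(-D)^\alpha\pd{F}{u_{k,\alpha}}.
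\]
For $F$ in normal form, put $\cD_tF=\partial F/\partial t-\cL_Fg$, so that
\begin{equation}\label{chain}
D_tF=\cD_tF+\cL_FG.
\end{equation}
To \emph{restrict to solutions} is to replace every $u_{k,\alpha}$ by $D^\alpha\cD_t^ku$. This substitution fixes expressions in normal form and sends $G$ to zero. Since $\cD_t$ commutes with $D_i$, it carries $D_i$ to $D_i$ and $D_t$ to $\cD_t$. As in \cite{AB2}, an equation holds on solutions if it becomes an identity after this substitution.

It remains to say where expressions are defined. Let $(t,x)$ range over an open box containing the origin. Fix a smooth function $\tu(t,x)$, and put
\[
v=u-\tu,\qquad \ul=\tu+\lambda v\quad(0\le\lambda\le1).
\]
A \emph{domain} is an open set of jets, given by conditions on finitely many variables, whose fibre over each $(t,x)$ is star-shaped about the jet of $\tu$. We consider \eqref{pde} on a domain that constrains only the variables allowed in normal form. If there are no singularities, this can be the whole jet space, with $\tu=0$. Otherwise one chooses any $\tu$ at which the expressions are nonsingular, and takes all jets joined to that of $\tu$ by a segment free of singularities. After a translation of $(t,x)$, every nonsingular point lies in such a domain.

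\section{General first-order systems}\label{sec:first}

Symmetries $\eta$ of \eqref{pde} satisfy $\cD_t\eta+\cL_g\eta=0$. The solutions $\omega$ of the adjoint equation $-\cD_t\omega+\cL_g^*\omega=0$ are the \emph{adjoint symmetries}.

\begin{definition}\label{def:cl}
A \emph{conservation law} $\Phi$ of \eqref{pde} consists of expressions $\Phi^t,\Phi^i$ in normal form with $\cD_t\Phi^t+D_i\Phi^i=0$. It is \emph{trivial} if
\begin{equation}\label{trivial}
\Phi^t=D_i\theta^i,\qquad \Phi^i=-\cD_t\theta^i+D_j\psi^{ij}
\end{equation}
for some $\theta^i$ and $\psi^{ij}=-\psi^{ji}$ in normal form.
\end{definition}

Nothing is lost by requiring normal form here, because $\Phi$, $\theta$ and $\psi$ can always be restricted to solutions.

\begin{definition}\label{def:mult}
A vector expression $\Lambda$ in normal form is a \emph{multiplier} if
\begin{equation}\label{mult}
\Lambda\cdot G=D_t\tPhi^t+D_i\tPhi^i
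\end{equation}
for some expressions $\tPhi^t,\tPhi^i$, which need not be in normal form.
\end{definition}

The three theorems of this section are Theorems 2.4, 2.6 and 2.8 of \cite{AB2}. They are proved together in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:mult}
For each conservation law $\Phi$ there is exactly one $\Lambda$ in normal form such that
\begin{equation}\label{char}
\Lambda\cdot G=D_t\Phi^t+D_i(\Phi^i-\Gamma^i)
\end{equation}
with $\Gamma^i$ vanishing on solutions, namely $\Lambda=E_0\Phi^t$. It is zero if and only if $\Phi$ is trivial.
\end{theorem}

We call this $\Lambda$ the multiplier of $\Phi$. The \emph{order} of $\Phi$ is the order of the highest derivative of $u$ in $\Lambda$.

\subsection{Determining system for multipliers}

\begin{theorem}\label{thm:det}
For $\Lambda$ in normal form, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is the multiplier of a conservation law;
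\item[(b)] $\Lambda$ is a multiplier in the sense of Definition~\ref{def:mult};
\item[(c)] $\Lambda$ satisfies the determining system
\begin{equation}\label{det}
-\cD_t\Lambda+\cL_g^*\Lambda=0,\qquad \cL_\Lambda=\cL_\Lambda^*.
\end{equation}
\end{enumerate}
Consequently, for every $p$, the map $\Phi\mapsto E_0\Phi^t$ is a linear bijection from the conservation laws of order at most $p$, modulo trivial ones, onto the solutions of \eqref{det} of order at most $p$.
\end{theorem}

\Rem{Remarks on the determining system:}
The first equation in \eqref{det} says that $\Lambda$ is an adjoint symmetry. The second is an equality of operators. By the Leibniz rule, its coefficients are
\[
\pd{\Lambda_\sigma}{u^\rho_{0,\alpha}}
=\sum_{\beta\ge\alpha}(-1)^{|\beta|}\binom{\beta}{\alpha}D^{\beta-\alpha}\pd{\Lambda_\rho}{u^\sigma_{0,\beta}}
\qquad\text{for all }\sigma,\rho,\alpha.
\]
These are the Helmholtz conditions, called the extra determining equations in \cite{AB2}.

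\subsection{Construction formula for conserved densities}

The formula needs integration by parts in explicit form. For an ordered list $I=(i_1,\dots,i_q)$ of spatial indices, possibly empty, write $D_I=D_{i_1}\cdots D_{i_q}$ and $(-D)_I=(-1)^qD_I$. If $I$ has multi-index $\alpha$, let $F^I_{k,\rho}$ be $\partial F/\partial u^\rho_{k,\alpha}$ divided by the number of lists with that multi-index. Put
\[
S^i_k[V,W;F]=\sum_{I,J}(D_IV^\rho)\,(-D)_J\big(W\cdot F^{IiJ}_{k,\rho}\big).
\]
Then
\begin{equation}\label{parts}
W\cdot\cL_{k,F}V=V\cdot\cL^*_{k,F}W+D_iS^i_k[V,W;F].
\end{equation}
Indeed, fix a list $L$ and set $a=W\cdot F^L_{k,\rho}$. Each way of writing $L=IiJ$ contributes
\[
(D_{Ii}V^\rho)(-D)_Ja-(D_IV^\rho)(-D)_{iJ}\,a
\]
to $D_iS^i_k$, and these contributions telescope to $aD_LV^\rho-V^\rho(-D)_La$. When $F[\ul]$ stands in the last slot of $S^i_k$, the coefficients $F^I_{k,\rho}$ are to be evaluated at $\ul$.

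For a scalar expression $F$, let $K(t,x)=F[\tu]$ and $\kappa_F=\int_0^1\lambda^nK(\lambda t,\lambda x)\,d\lambda$. Then
\begin{equation}\label{kappa}
\partial_t(t\kappa_F)+\partial_i(x^i\kappa_F)
=\int_0^1\frac{d}{d\lambda}\big(\lambda^{n+1}K(\lambda t,\lambda x)\big)\,d\lambda=F[\tu].
\end{equation}

\begin{theorem}\label{thm:formula}
Let $\Lambda$ solve \eqref{det}, and put $\kappa=\kappa_{\Lambda\cdot G}$ and $H_\lambda=g[\ul]-\lambda g[u]+(1-\lambda)\tu_t$. Then
\begin{align}
\Phi^t&=t\kappa+\int_0^1v\cdot\Lambda[\ul]\,d\lambda,\label{Pt}\\
\Phi^i&=x^i\kappa+\int_0^1\Big(S^i_0\big[v,\Lambda[\ul];g[\ul]\big]+S^i_0\big[v,H_\lambda;\Lambda[\ul]\big]\Big)\,d\lambda\label{Pi}
\end{align}
is a conservation law with multiplier $\Lambda$. Any other conservation law with this multiplier differs from it by a trivial one.
\end{theorem}

In the arXiv text of \cite{AB2}, the weight $\lambda^n$ is missing from the term $t\kappa$. The example $G=u_t+1$, $\Lambda=1$, $\tu=0$ shows that it is needed.

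\subsection{Proofs of the main results}\label{sec:proofs}

Everything follows from one lemma, which does not involve the PDE.

\begin{lemma}\label{lem}
Let $F$ be a scalar expression on any domain. Consider the triangular system
\begin{equation}\label{tri}
E_kF=D_tP_k+P_{k-1},\qquad k=0,1,2,\dots,
\end{equation}
for vector expressions $P_k$, where $P_{-1}=0$ and $P_k=0$ for all large $k$.
\begin{enumerate}
\item[(i)] If $F=D_t\Phi^t+D_i\Phi^i$, then $P_k=E_k\Phi^t$ is a solution.
\item[(ii)] If $E_kF=0$ for all $k>N$, then every solution has $P_k=0$ for $k\ge N$, and $P_{N-1}=E_NF$.
\item[(iii)] If $(P_k)$ is a solution, then $F=D_t\tPhi^t+D_i\tPhi^i$, where
\[
\tPhi^t=t\kappa_F+\int_0^1\sum_kD_t^kv\cdot P_k[\ul]\,d\lambda,\qquad
\tPhi^i=x^i\kappa_F+\int_0^1\sum_kS^i_k\big[D_t^kv,1;F[\ul]\big]\,d\lambda.
\]
\item[(iv)] If $D_t\Phi^t+D_i\Phi^i=0$, then $\Phi^t=D_i\theta^i$ and $\Phi^i=-D_t\theta^i+D_j\psi^{ij}$ for some expressions $\theta^i$ and $\psi^{ij}=-\psi^{ji}$.
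\end{enumerate}
\end{lemma}

\begin{proof}
(i) The definition of the total derivatives gives
\begin{equation}\label{comm}
\pd{}{u_{k,\alpha}}D_i=D_i\pd{}{u_{k,\alpha}}+\pd{}{u_{k,\alpha-e_i}},\qquad
\pd{}{u_{k,\alpha}}D_t=D_t\pd{}{u_{k,\alpha}}+\pd{}{u_{k-1,\alpha}},
\end{equation}
where $e_i$ is the $i$th unit multi-index and terms with a negative index are zero. Apply $(-D)^\alpha$ and sum over $\alpha$. In the first identity, the two sums on the right cancel after a shift of $\alpha$. With $E_{-1}=0$, we obtain the commutation rule
\begin{equation}\label{rule}
E_kD_i=0,\qquad E_kD_t=D_tE_k+E_{k-1},
\end{equation}
which proves (i).

(ii) If $P_k$ is the last nonzero term, then $E_{k+1}F=P_k\ne0$, so $k<N$. Equation $N$ of \eqref{tri} now reads $E_NF=P_{N-1}$.

(iii) Differentiate $F[\ul]$ in $\lambda$, apply \eqref{parts} with $W=1$, and integrate over $\lambda$. For any $F$ this gives
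\begin{equation}\label{segment}
F=F[\tu]+\int_0^1\sum_kD_t^kv\cdot(E_kF)[\ul]\,d\lambda
+D_i\int_0^1\sum_kS^i_k\big[D_t^kv,1;F[\ul]\big]\,d\lambda.
\end{equation}
By \eqref{tri}, the first integrand is $D_t\sum_kD_t^kv\cdot P_k[\ul]$. The term $F[\tu]$ is given by \eqref{kappa}.

(iv) We use induction on $n$, for any number of unknowns, and allow all data to depend smoothly on extra parameters. By (i) and (ii), with $F=0$ and $N=0$, every $E_k\Phi^t$ vanishes. Apply \eqref{segment} to $\Phi^t$, and write the function $\Phi^t[\tu]$ as the $x^1$ derivative of its integral from $0$ to $x^1$. This gives $\Phi^t=D_i\theta^i$. Hence $Y^i=\Phi^i+D_t\theta^i$ satisfies $D_iY^i=0$.

If $n=1$, then $Y^1$ contains no $u_{k,\alpha}$: by \eqref{comm}, one with $\alpha$ maximal would make $D_1Y^1$ depend on $u_{k,\alpha+1}$. So $Y^1$ depends only on $t$ and the parameters, and replacing $\theta^1$ by $\theta^1-\int_0^tY^1\,dt$ makes it zero.

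If $n>1$, regard $t$ as a parameter. Regard the finitely many $\partial_t^ku$ that occur in $Y$ or in the description of the domain as separate unknowns, with reference functions $\partial_t^k\tu$. The identity $D_iY^i=0$ is then an instance of (iv) with $x^n$ as time and $n-1$ space variables. By induction,
\[
Y^n=\sum_{a<n}D_a\vartheta^a,\qquad Y^a=-D_n\vartheta^a+\sum_{b<n}D_b\psi^{ab}\quad(a<n),
\]
with $\psi^{ab}=-\psi^{ba}$. Setting $\psi^{na}=-\psi^{an}=\vartheta^a$ and $\psi^{nn}=0$ gives $Y^i=D_j\psi^{ij}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mult}, \ref{thm:det} and~\ref{thm:formula}]
\emph{Determining system.} Let $\Lambda$ be in normal form and take $F=\Lambda\cdot G$. Then $E_1F=\Lambda$, and $E_kF=0$ for $k>1$. By (ii), the only possible solution of \eqref{tri} is $P_0=\Lambda$ with all other $P_k$ zero. It satisfies the equations with $k\ge1$. By the product rule and \eqref{chain}, the equation with $k=0$ is
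\begin{equation}\label{split}
0=E_0F-D_t\Lambda=\big(\cL_g^*\Lambda-\cD_t\Lambda\big)+\big(\cL_\Lambda^*-\cL_\Lambda\big)G.
\end{equation}
The first bracket and the coefficients of the second are in normal form. The quantities $D^\alpha G=u_{1,\alpha}+D^\alpha g$ take arbitrary values while $t$, $x$ and all $u_{0,\beta}$ are held fixed. So \eqref{split} holds exactly when both brackets vanish, which is \eqref{det}. Parts (i) and (iii) now show that (b) and (c) are equivalent. Part (i) also shows that
\begin{equation}\label{unique}
\Lambda=E_0\tPhi^t\quad\text{whenever \eqref{mult} holds.}
\end{equation}

\emph{Multiplier of a conservation law.} If $\Phi$ is a conservation law, then \eqref{chain} and \eqref{parts} give
\[
D_t\Phi^t+D_i\Phi^i=\cL_{\Phi^t}G=G\cdot E_0\Phi^t+D_i\Gamma^i,\qquad\Gamma^i=S^i_0[G,1;\Phi^t].
\]
This is \eqref{char}, and $\Lambda$ is unique by \eqref{unique}. In particular, (a) implies (b). If $\Phi$ is trivial, then $\Lambda=E_0D_i\theta^i=0$ by \eqref{rule}. If $\Lambda=0$, apply (iv) to \eqref{char} and restrict to solutions to obtain \eqref{trivial}.

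\emph{Construction formula.} Let $\Lambda$ solve \eqref{det}, and take $\tPhi$ from (iii). Then $\tPhi^t$ is \eqref{Pt}, which is in normal form. In $\tPhi^i$ only $k=0$ contributes, and the product rule gives
\[
S^i_0[v,1;F]=S^i_0[v,\Lambda;g]+S^i_0[v,G;\Lambda].
\]
Restriction to solutions turns $G[\ul]$ into $H_\lambda$, and hence $\tPhi^i$ into \eqref{Pi}. Restricting \eqref{mult} therefore shows that \eqref{Pt}, \eqref{Pi} is a conservation law. It satisfies \eqref{char} with $\Gamma^i=\Phi^i-\tPhi^i$, so (c) implies (a).

The linear map $\Phi\mapsto E_0\Phi^t$ thus has the trivial laws as its kernel and the solutions of \eqref{det} as its image. This gives the remaining assertions.
\end{proof}

\section{Scalar PDEs of order $N$}\label{sec:scalar}

Now let $u$ be a single unknown and
\begin{equation}\label{pdeN}
G=\partial_t^Nu+g=0.
\end{equation}
An expression is now in normal form if it contains only $u_{k,\alpha}$ with $k<N$, and $g$ is such an expression. On these expressions, $\cD_t$ is $D_t$ with $u_{N,\alpha}$ replaced by $-D^\alpha g$. Thus \eqref{chain} becomes
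\[
D_tF=\cD_tF+\cL_{N-1,F}G.
\]
Restriction to solutions and Definitions~\ref{def:cl} and~\ref{def:mult} carry over unchanged.

For $\Lambda$ in normal form, define
\[
\Omega_0=\Lambda,\qquad\Omega_q=-\cD_t\Omega_{q-1}+\cL^*_{N-q,g}\Lambda\quad(1\le q\le N),
\]
and put $Q_k=\Omega_{N-1-k}$ for $0\le k<N$. The adjoint symmetry equation of \eqref{pdeN} is
\[
\Omega_N=(-\cD_t)^N\Lambda+\sum_{k<N}(-\cD_t)^k\cL^*_{k,g}\Lambda=0.
\]
The next result contains Theorems 3.2--3.4 of \cite{AB2}.

\begin{theorem}\label{thm:scalar}
For the PDE \eqref{pdeN}, Theorem~\ref{thm:mult} holds with $\Lambda=E_{N-1}\Phi^t$. With the same change, Theorem~\ref{thm:det} holds with the determining system
\begin{equation}\label{detN}
\Omega_N=0,\qquad\cL_{j,Q_k}=\cL^*_{k,Q_j}\quad(0\le j,k<N),
\end{equation}
in which the conditions with $j<N-1$ may be omitted. Theorem~\ref{thm:formula} holds with
\begin{align*}
\Phi^t&=t\kappa+\int_0^1\sum_{k<N}(D_t^kv)\,Q_k[\ul]\,d\lambda,\\
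\Phi^i&=x^i\kappa+\int_0^1\sum_{k<N}\Big(S^i_k\big[D_t^kv,\Lambda[\ul];g[\ul]\big]+S^i_k\big[D_t^kv,H_\lambda;\Lambda[\ul]\big]\Big)\,d\lambda,
\end{align*}
where $\kappa=\kappa_{\Lambda G}$ and $H_\lambda=g[\ul]-\lambda g[u]+(1-\lambda)\partial_t^N\tu$.
\end{theorem}

\begin{proof}
Take $F=\Lambda G$ in Lemma~\ref{lem}. By (ii), a solution of \eqref{tri} has $P_{N-1}=\Lambda$ and $P_k=0$ for $k\ge N$. All its terms are in normal form. For if $P_k$ were the first that is not, then by \eqref{comm} the expression $D_tP_k$ would contain a derivative of order greater than $N$ in $t$, whereas $E_kF-P_{k-1}$ contains none. The equations with $k<N$ therefore read
\[
\big(\cL^*_{k,g}\Lambda-\cD_tP_k-P_{k-1}\big)+\big(\cL^*_{k,\Lambda}-\cL_{N-1,P_k}\big)G=0,
\]
and they split as \eqref{split} did. The first brackets say that $P_k=Q_k$ and $\Omega_N=0$. The second brackets are the conditions in \eqref{detN} with $j=N-1$. So $\Lambda$ is a multiplier exactly when this reduced system holds. Moreover, by (i), $Q_k=E_k\tPhi^t$ whenever \eqref{mult} holds.

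The last two steps of the proof in Section~\ref{sec:proofs} now apply as before. In the first of them, $\cL_{N-1,\Phi^t}$, $E_{N-1}$ and $S^i_{N-1}$ replace $\cL_{\Phi^t}$, $E_0$ and $S^i_0$. In the second, the density from (iii) is again in normal form, and all $k<N$ contribute. This proves the theorem for the reduced system.

It remains to check that the multiplier of a conservation law $\Phi$ satisfies all of \eqref{detN}. Write \eqref{pdeN} as a first-order system for $u,\partial_tu,\dots,\partial_t^{N-1}u$. This changes neither the expressions in normal form nor $\cD_t$. So $\Phi$ is a conservation law of that system, with multiplier $(E_k\Phi^t)_{k<N}=(Q_k)_{k<N}$. The second equation of \eqref{det} for this multiplier is the full set of operator conditions in \eqref{detN}.
\end{proof}

\Rem{Remark on the indices:}
Here $\partial_t^ku$ is paired with $\Omega_{N-1-k}$. The arXiv text of \cite{AB2} pairs it with $\Omega_k$, which is a slip. For $u_{tt}-u_{xx}=0$ and $\Lambda=u_t$, we have $\Omega_1=-u_{xx}$. With $\tu=0$, our formula gives the energy density $\frac12(u_t^2-uu_{xx})$, while the other pairing gives a density that is not conserved.

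\section{Summary and closing remarks}\label{sec:end}

The argument has four steps.
\begin{enumerate}
\item Commute $E_k$ past $D_t$. This shows that a divergence $F$ makes the triangular system \eqref{tri} solvable.
\item Integrate along a segment. This gives the converse, with explicit densities.
\item Put $F=\Lambda\cdot G$. The top equation of \eqref{tri} identifies $\Lambda$, and the rest is the determining system.
\item Put $F=0$. The same system reduces triviality to the same question in one variable fewer.
\end{enumerate}

The theorems are those of Anco and Bluman, and the correspondence in Theorem~\ref{thm:mult} goes back to Mart\'inez Alonso \cite{MA} (see \cite[Theorem 4.26]{Olver}). From \cite{AB2} we have kept the segment $\ul$, the expressions $S^i$ and the splitting with respect to $G$. Equation \eqref{split} is their Euler operator condition. In that paper the necessity of this condition is obtained by linearizing the multiplier equation, the case of order $N$ is given in outline, and the triviality of a law with zero multiplier is stated without proof. Here all three come from \eqref{tri}.

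The shortest earlier route known to us is the one customary for evolution equations \cite{FF,Olver}, recalled in \cite[Sec.~3]{PS}. To be complete it needs three theorems on the variational complex: the Helmholtz theorem in both directions, the description of the kernel of the Euler operator, and the triviality of null divergences. Each has its own homotopy formula. The third is proved in \cite[Sec.~5.4]{Olver} by means of higher Euler operators and a total homotopy operator on differential forms. The flux formula then takes a further computation. In the present proof, the first theorem is never used. The part of the second that is needed, and the flux formula, both come from the one identity \eqref{segment}. The third is the short induction in Lemma~\ref{lem}(iv). Wider classes of systems are treated by variational calculus in \cite{Anco} and by cohomological methods in \cite{KV}.

The individual ingredients have precedents. The $P_k$ are the Ostrogradsky momenta of $F$, viewed as a Lagrangian. The closest use of the rule \eqref{rule} that we know is by Hydon \cite[Secs.~3.1 and~4]{Hydon}, who states its analogue for partial Euler operators in one variable and applies it to compute densities and fluxes of a given divergence. The statement of Lemma~\ref{lem}(iv) is classical \cite[Theorem 4.24]{Olver}, and removing one variable at a time is the familiar device for proving the Poincar\'e lemma on a box. Our contribution is the observation that the single system \eqref{tri} yields the determining equations, the uniqueness of the multiplier and the triviality statement together, for every order in $t$.

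\end{document}
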